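# Counting without Counters: A Short Decidability Proof for Monadic Second-Order Logic with Presburger Arithmetic over Tree-Interpretable Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic ωMSO⋈BAPA of Herrmann, Peth, and Rudolph combines Counting Monadic Second-Order Logic (CMSO) with Boolean Algebra with Presburger Arithmetic (BAPA). We give a short proof of their theorem that its satisfiability problem is decidable over labeled infinite binary trees and over every tree-interpretable class of structures. One induction separates a sentence into CMSO conditions on a tuple of sets and arithmetic conditions on the sizes of these sets. A context-free grammar with two kinds of rules then describes the sizes that a CMSO condition admits on the infinite tree. What remains is to evaluate a sentence of Presburger arithmetic. The proof needs no automata with counters and assumes only the classical theorems of Presburger, Parikh, and Rabin.

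## 1 Introduction

*Monadic second-order logic* (MSO) is decidable over the infinite binary tree [11], and interpretations carry this fact to many classes of tree-like structures [1]. The same holds for *Counting MSO* (CMSO), which can test whether a set is finite and count its elements modulo a constant. Comparing the sizes of two sets is a different matter. Unrestricted comparisons cause undecidability already on finite words. Decidable fragments for finite words, trees, and graphs of bounded treewidth were found by Klaedtke and Rueß [6] and by Kotek, Veith, and Zuleger [7].

*Boolean Algebra with Presburger Arithmetic* (BAPA) permits arbitrary quantification over sets and their sizes, but has no relations between elements. It is decided by translating statements about sets into statements about the sizes of Venn regions [3, 8]. Wies, Piskac, and Kuncak [13] used these sizes as an interface between logics. Among other results, they decided Boolean combinations of BAPA formulae and weak MSO formulae over trees that share finite sets.

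Herrmann, Peth, and Rudolph [4] introduced *ωMSO⋈BAPA*, in which sets may be infinite and the quantifiers of CMSO and BAPA may be interleaved. Their main theorem is that *satisfiability of ωMSO⋈BAPA is decidable over labeled infinite binary trees and, more generally, over each tree-interpretable class*. Their proof, the only one we know of, moves the arithmetic into an automaton. A chain of rewritings (simplification, skolemization, presburgerization, disentangling, vennification, quantifier elimination, and de-skolemization) reduces the arithmetic to unnegated inequalities between finite cardinalities. The result is compiled into a new kind of automaton, the *Parikh-Muller tree automaton*. This model is proved closed under union, intersection, and relabeling, and its emptiness problem is reduced to those of Muller tree automata and Parikh tree automata.

We go the other way and move the tree into the arithmetic. Arithmetic is closed under all connectives and quantifiers, so the numerical part of a sentence need not be brought into any special shape. After recalling the logic (Section 3), we separate structure from arithmetic by a single induction (Section 4). We then obtain the possible sizes of the sets satisfying a CMSO formula directly from an ordinary Muller automaton (Section 5). This dispenses with the chain of rewritings, with both kinds of Parikh automata, and with the closure constructions. The passage to tree-interpretable classes is the usual one (Section 6).

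The individual devices have predecessors. The overall plan is that of Wies, Piskac, and Kuncak [13] for finite sets. Replacing a set quantifier by number quantifiers is the BAPA technique [8], and moving a quantifier into one factor of a disjunctive normal form is an argument in the style of Feferman and Vaught [3]. Both occur in [4], as does reading a predicate atom as a set. Our grammar condenses the emptiness test of [4], which cuts a run into a finite top and infinite remainders and, following Klaedtke [5], flattens the top into a word. Our contribution is an invariant that lets the logical steps take place in one induction, together with the observation that the grammar makes the intermediate automata unnecessary. No result of [4] is assumed.

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$. **Cardinalities** lie in $\mathbb N_\infty=\mathbb N\cup\{\infty\}$, where $\infty$ is the greatest element and absorbs addition. An *arithmetic formula* is a first-order formula over $(\mathbb N_\infty,+,\le)$ with a constant for each element.

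**Fact 1 (Presburger [10]).** *The first-order theory of $(\mathbb N,+)$ is decidable.*

Hence the truth of arithmetic sentences is decidable: code $\infty$ by $0$ and $j\in\mathbb N$ by $j+1$, and define addition and order on the codes by cases.

The **Parikh vector** $\Psi(s)\in\mathbb N^m$ of a word $s$ over $[m]$ records how often each letter occurs in $s$.

**Fact 2 (Parikh [9]; see also [2]).** *Given a context-free grammar with terminal alphabet $[m]$, one can compute a representation of the set of Parikh vectors of its words as a finite union of sets $\vec v_0+\mathbb N\vec v_1+\dots+\mathbb N\vec v_l$ with $\vec v_0,\dots,\vec v_l\in\mathbb N^m$.*

Such a union is defined by an arithmetic formula, with the coefficients quantified over values other than $\infty$.

A **signature** consists of finitely many constants and predicates. All **structures** have a nonempty, finite or countably infinite domain. The **infinite binary tree** $\mathfrak T$ has domain $\{0,1\}^*$ and the two child relations $w\succ_0w0$ and $w\succ_1w1$. A *labeled tree* over a finite alphabet $\Sigma$ is a map $\xi\colon\{0,1\}^*\to\Sigma$. We regard it as the expansion of $\mathfrak T$ by the unary predicates $\mathtt P_\sigma=\xi^{-1}(\sigma)$, and write $T^\omega_\Sigma$ for the class of all these trees. A tree $\xi$ over the alphabet $2^{[m]}$ encodes the sets $\xi_i=\{w\mid i\in\xi(w)\}$ for $i\in[m]$.

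A **Muller tree automaton** $(Q,\Sigma,q_I,\Delta,\mathcal F)$ has a finite set $Q$ of states, an initial state $q_I$, transitions $\Delta\subseteq Q\times\Sigma\times Q\times Q$, and a family $\mathcal F\subseteq 2^Q$. A *run* on $\xi$ is a map $\kappa\colon\{0,1\}^*\to Q$ with $(\kappa(w),\xi(w),\kappa(w0),\kappa(w1))\in\Delta$ for all $w$. It is *accepting* if, on each infinite path, the set of states seen infinitely often belongs to $\mathcal F$. A tree is *accepted from $q$* if it has an accepting run with $q$ at the root, and *accepted* if it is accepted from $q_I$.

**Fact 3 (Rabin [11]; see also [12]).** *Given an MSO formula $\theta(X_1,\dots,X_m)$ over $\{\succ_0,\succ_1\}$, one can compute a Muller tree automaton over $2^{[m]}$ that accepts exactly the trees $\xi$ with $\mathfrak T\models\theta(\xi_1,\dots,\xi_m)$. It is decidable whether a given Muller tree automaton accepts some tree.*

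## 3 Syntax and Semantics of ωMSO⋈BAPA

We recall the logic of [4]. It is a fragment of a larger language with individual variables $x$, set variables $X$, and number variables $k$. These range over the elements of the domain, all subsets of the domain, and $\mathbb N_\infty$, respectively. An *assignment* $\nu$ gives a value to every variable.

**Definition 4 (ωMSO·BAPA).** Individual terms, set terms, and number terms are given by

$$
\begin{aligned}
\iota&::=\mathtt a\mid x,\\
S&::=\{\mathtt a\}\mid \mathtt P\mid X\mid S^c\mid S\cap S\mid S\cup S,\\
t&::=j\mid\infty\mid k\mid \#S\mid d\,t\mid t+t,
\end{aligned}
$$

where $\mathtt a$ is a constant, $\mathtt P$ is a unary predicate, and $j\ge0$ and $d\ge1$ are integers. The term $S^c$ denotes the complement of $S$, and $\#S$ its cardinality. Besides **true** and **false**, there are

- *predicate atoms* $\mathtt Q(\iota_1,\dots,\iota_l)$;
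- *set atoms* $S(\iota)$, meaning $\iota\in S$;
- *Presburger atoms* $t\le t'$ and $t\le_{\rm fin}t'$, the latter meaning $t\le t'<\infty$;
- *modulo atoms* $\#S\equiv_d j$, meaning that $|S|$ is finite and congruent to $j$ modulo $d$;
- *finiteness atoms* $\mathrm{Fin}(S)$, meaning that $S$ is finite.

Formulae are built from atoms with $\neg,\wedge,\vee$ and the quantifiers $\exists,\forall$ over all three sorts. A Presburger atom is *simple* if it has no number variable and at most one occurrence of $\#$.

The symbols $\Rightarrow$, $\Leftrightarrow$, $\subseteq$, and $=$ are abbreviations. In particular, $\iota=\iota'$ stands for $\forall Z.\,(Z(\iota)\Leftrightarrow Z(\iota'))$. We rename bound variables so that no variable is quantified twice or is both free and bound.

**Definition 5 (ωMSO⋈BAPA).** The individual and set variables of a formula $\varphi$ fall into three classes.

- The *assertive* variables are the free ones and those bound by an existential quantifier that lies below no negation and no universal quantifier of any sort.
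- The *delicate* variables form the least set of non-assertive variables closed under two rules. First, the non-assertive set variables of a non-simple Presburger atom are delicate. Second, if an atom has a delicate variable, then its other non-assertive individual and set variables are delicate too.
- We call the remaining variables *ordinary*.

The formula $\varphi$ belongs to ωMSO⋈BAPA if no predicate atom of $\varphi$ contains two distinct delicate variables.

Existential closure does not affect this classification, so it suffices to decide satisfiability of sentences. Call an atom *critical* if it contains a delicate variable or is a non-simple Presburger atom. By the two rules, **a critical atom contains no ordinary variable**.

**Example 6.** In the sentence

$$
\exists x\,\forall Y\,\forall x'.\ \Big(\mathtt R(x',x)\wedge\forall y.\big(Y(y)\Rightarrow \mathtt R(x,y)\big)\Big)\Rightarrow 2\,\#Y\le\#\mathtt P,
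$$

the variable $x$ is assertive, $Y$ and $y$ are delicate, and $x'$ is ordinary. The sentence holds iff some $x$ satisfies the structural condition $\neg\exists x'.\mathtt R(x',x)$ or the numerical condition $2\,|\{z\mid\mathtt R(x,z)\}|\le|\mathtt P|$. Section 4 produces such a separation in general.

A *CMSO formula* has no number variables, and its atoms other than **true** and **false** have the forms $\mathtt Q(\iota_1,\dots,\iota_l)$, $X(\iota)$, $\#X\equiv_d j$, and $\mathrm{Fin}(X)$. An *MSO formula* also avoids the last two forms.

**Lemma 7.** *Every non-critical atom is effectively equivalent to a CMSO formula with no additional free variables.*

*Proof.* A set atom $S(\iota)$ is a Boolean combination of formulae $X(\iota)$, $\mathtt P(\iota)$, and $\iota=\mathtt a$. In a modulo or finiteness atom, we name $S$ by a fresh variable, using $\exists Z.\,\forall z.(Z(z)\Leftrightarrow S(z))\wedge\cdots$.

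A simple Presburger atom either has a constant truth value or compares a term $j+d\,\#S$ with a constant $r\in\mathbb N_\infty$. Its truth value is the same for all infinite $S$. It is also the same for all finite $S$ with more than $r$ elements, and for all finite $S$ if $r=\infty$. So the atom is a Boolean combination of $\mathrm{Fin}(S)$ and first-order statements "$S$ has at least $i$ elements". ∎

## 4 Separation into Structure and Arithmetic

Our aim is to make structure and arithmetic communicate only through the sizes of finitely many sets.

**Definition 8 (Split Sentence).** A *split sentence* has the form

$$
\exists X_1\cdots\exists X_m.\ \theta(X_1,\dots,X_m)\wedge\beta(\#X_1,\dots,\#X_m),
$$

where $m\ge1$, $\theta$ is a CMSO formula, and $\beta$ is an arbitrary arithmetic formula.

A split sentence has no delicate variables, so it belongs to ωMSO⋈BAPA.

Fix an ωMSO⋈BAPA sentence $\varphi$, and let $\bar k$ list its number variables. Throughout this section, variables and atoms keep the classification they have in $\varphi$. Obtain $\varphi_0$ by deleting the quantifiers of the assertive variables. These quantifiers lie only below $\wedge$, $\vee$, and $\exists$, so they can be moved to the front. Thus

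$$
\mathfrak A\models\varphi\quad\text{iff}\quad \mathfrak A,\nu\models\varphi_0\text{ for some }\nu. \tag{1}
$$

Take a fresh individual variable $z$. Let $U$ be the finite set of the following MSO formulae, which we call *traits*:

- $\mathtt P(z)$ and $z=\mathtt a$, for all unary predicates $\mathtt P$ and constants $\mathtt a$;
- one formula $u_v$ for each assertive or delicate variable $v$, namely $v(z)$ for a set variable and $z=v$ for an individual variable;
- for each predicate atom of $\varphi$ with a delicate variable $y$, the result of replacing every occurrence of $y$ in it by $z$.

An atom as in the last item is critical, and $y$ is its only delicate variable. This is the one place where we use the restriction defining ωMSO⋈BAPA. It gives:

> $(\ast)$ No ordinary variable or number variable is free in a trait, and a delicate variable $v$ is free only in $u_v$.

Given $\mathfrak A$ and $\nu$, the *color* of an element $b$ is the set of traits that hold when $z$ denotes $b$. The *histogram* $h(\mathfrak A,\nu)$ lists, for each $c\subseteq U$, the number of elements of color $c$. Since assignments are total, the same set of colors serves for all subformulae of $\varphi_0$. Let $\bar n=(n_c)_{c\subseteq U}$ be fresh number variables.

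**Lemma 9.** *For each subformula $\psi$ of $\varphi_0$, one can compute finitely many pairs $(\alpha_i,\beta_i)$, where $\alpha_i$ is a CMSO formula without free delicate variables and $\beta_i(\bar n,\bar k)$ is an arithmetic formula, such that for all $\mathfrak A$ and $\nu$,*

$$
\mathfrak A,\nu\models\psi\quad\text{iff}\quad\text{for some }i,\ \ \mathfrak A,\nu\models\alpha_i\ \text{ and }\ \beta_i\big(h(\mathfrak A,\nu),\nu(\bar k)\big)\text{ holds.}
$$

*Proof.* We use induction on $\psi$, reading $\forall$ as $\neg\exists\neg$.

*Atoms.* A non-critical atom yields a pair $(\alpha,\mathbf{true})$ by Lemma 7. A critical atom yields a pair $(\mathbf{true},\beta)$ as follows. It has no ordinary variable, so for each of its set terms $S$ and individual terms $\iota$, the conditions $z\in S$ and $z=\iota$ are Boolean combinations of traits. The number of elements satisfying a Boolean combination of traits is the sum of the $n_c$ over the colors $c$ that satisfy it.

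Presburger, modulo, and finiteness atoms thus become arithmetic conditions on such sums and on $\bar k$. A set atom $S(\iota)$ says that at least one element satisfies both $z\in S$ and $z=\iota$. A predicate atom with delicate variable $y$ says that at least one element satisfies both $u_y$ and the trait made from that atom. In these two cases, $\beta$ states that the corresponding sum is at least $1$.

*Connectives.* The permitted formulae $\alpha$ are closed under Boolean operations, and so are the permitted formulae $\beta$. Any Boolean combination of conditions of the two kinds therefore has the required form: pass to disjunctive normal form and group each conjunction by kind.

*Existential quantifiers.* As $\exists v$ distributes over disjunction, it suffices to treat one pair $(\alpha,\beta)$. If $v$ is ordinary, the histogram does not depend on $v$ by $(\ast)$, and we take $(\exists v.\alpha,\ \beta)$. If $v$ is a number variable, neither $\alpha$ nor the histogram depends on $v$, and we take $(\alpha,\ \exists v.\beta)$.

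Suppose that $v$ is delicate. For $c\subseteq U\setminus\{u_v\}$, write $c^+=c\cup\{u_v\}$. Let $\rho_v(\bar n,\bar n')$ be the formula

$$
\bigwedge_{c\subseteq U\setminus\{u_v\}} n_c+n_{c^+}=n'_c+n'_{c^+},
$$

with the further conjunct $\sum_{c\subseteq U\setminus\{u_v\}} n'_{c^+}=1$ if $v$ is an individual variable. We claim that the solutions $\bar n'$ of $\rho_v(h(\mathfrak A,\nu),\bar n')$ are exactly the histograms obtainable by reassigning $v$ in $\nu$.

Let $K_c$ be the set of elements of color $c$ or $c^+$. The sets $K_c$ partition the domain, and by $(\ast)$ they do not depend on $v$. So every reassignment gives a solution. Conversely, a solution satisfies $|K_c|=n'_c+n'_{c^+}$. Whether it is finite or countably infinite, $K_c$ can then be divided into two parts of sizes $n'_c$ and $n'_{c^+}$. Assign to $v$ the union of the second parts, or the unique element of that union if $v$ is an individual variable. The new histogram is $\bar n'$, which proves the claim.

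Since $\alpha$ does not depend on $v$, the required pair is $\big(\alpha,\ \exists\bar n'.\,\rho_v(\bar n,\bar n')\wedge\beta(\bar n',\bar k)\big)$. ∎

**Theorem 10.** *Every ωMSO⋈BAPA sentence is effectively equivalent, over all structures, to a finite disjunction of split sentences.*

*Proof.* Let $(\alpha_i,\beta_i)$ be the pairs that Lemma 9 gives for $\varphi_0$. We name the color classes by fresh set variables $\bar X=(X_c)_{c\subseteq U}$ and put

$$
\theta_i(\bar X):=\exists\bar v.\ \alpha_i\wedge\bigwedge_{c\subseteq U}\forall z.\Big(X_c(z)\Leftrightarrow\bigwedge_{u\in c}u\wedge\bigwedge_{u\in U\setminus c}\neg u\Big),
$$

where $\exists\bar v$ binds all free variables other than $\bar X$. By (1), $\varphi$ is equivalent to the disjunction of the split sentences $\exists\bar X.\ \theta_i(\bar X)\wedge\exists\bar k.\,\beta_i\big((\#X_c)_{c\subseteq U},\bar k\big)$. ∎

## 5 Cardinalities in the Infinite Binary Tree

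To decide a split sentence, we must know which sizes its CMSO part admits. We first recall why CMSO adds nothing to MSO on the tree.

**Lemma 11 (folklore).** *Over $\mathfrak T$, every CMSO formula is effectively equivalent to an MSO formula.*

*Proof.* The prefix order is MSO-definable, and hence so is the lexicographic order, which is linear. A set $X$ is finite iff each of its nonempty subsets has a least and a greatest element in this order.

A finite nonempty $X$ satisfies $\#X\equiv_d j$ iff it is a disjoint union of sets $Y_i$, indexed modulo $d$, with three properties: the least element of $X$ is in $Y_1$; the next element of $X$ after one in $Y_i$ is in $Y_{i+1}$; and the greatest element of $X$ is in $Y_j$. The empty set satisfies the atom iff $d$ divides $j$. ∎

The *spectrum* of a formula $\theta(X_1,\dots,X_m)$ over $\{\succ_0,\succ_1\}$ is the set

$$
\mathrm{Spec}(\theta)=\big\{(|M_1|,\dots,|M_m|)\ \big|\ \mathfrak T\models\theta(M_1,\dots,M_m)\big\}\subseteq\mathbb N_\infty^m .
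$$

**Proposition 12.** *Given a CMSO formula $\theta(X_1,\dots,X_m)$ over $\{\succ_0,\succ_1\}$, one can compute an arithmetic formula defining $\mathrm{Spec}(\theta)$.*

*Proof.* It suffices to define, for each $F\subseteq[m]$, the set $\mathrm{Spec}_F$ of vectors in the spectrum whose finite entries are exactly those indexed by $F$. Fix $F$. By Lemma 11 and Fact 3, we can compute a Muller tree automaton $(Q,2^{[m]},q_I,\Delta,\mathcal F)$ for

$$
\theta\wedge\bigwedge_{i\notin F}\neg\mathrm{Fin}(X_i).
$$

Call a node *marked* if its label meets $F$. If a tree $\xi$ has finitely many marked nodes, let $p(\xi)\in\mathbb N^m$ have the entry $|\xi_i|$ for $i\in F$ and the entry $0$ for $i\notin F$. Put

$$
V_q=\{p(\xi)\mid \xi\text{ has finitely many marked nodes and is accepted from }q\}.
$$

Then $\mathrm{Spec}_F$ arises from $V_{q_I}$ by overwriting the entries outside $F$ with $\infty$. By Fact 2, it remains to compute a grammar whose set of Parikh vectors is $V_{q_I}$.

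Take the states as nonterminals and $q_I$ as the start symbol. For a label $\sigma$, let $s_\sigma$ be the word listing $\sigma\cap F$ in increasing order. The rules are

$$
\begin{aligned}
q&\to s_\sigma\,q_0\,q_1&&\text{for each }(q,\sigma,q_0,q_1)\in\Delta,\\
q&\to\varepsilon&&\text{if some tree without marked nodes is accepted from }q.
\end{aligned}
$$

The second condition is decidable by Fact 3: make $q$ initial, delete the transitions whose label meets $F$, and test for emptiness.

We show that the words derivable from $q$ have exactly the Parikh vectors in $V_q$. Consider a tree $\xi$ with root label $\sigma$ and immediate subtrees $\xi^0,\xi^1$. The first state on a path does not affect which states occur infinitely often. Hence $\xi$ is accepted from $q$ iff there is a transition $(q,\sigma,q_0,q_1)$ such that $\xi^0$ is accepted from $q_0$ and $\xi^1$ from $q_1$. If there are finitely many marked nodes, we also have

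$$
p(\xi)=\Psi(s_\sigma)+p(\xi^0)+p(\xi^1).
$$

For one inclusion, use induction on derivations. A rule $q\to\varepsilon$ comes with a tree that is accepted from $q$ and has vector $\vec 0$. For a derivation starting with $q\to s_\sigma q_0q_1$, join the two trees given by the induction hypothesis under a root labeled $\sigma$.

For the other inclusion, let $\xi$ be accepted from $q$, with all marked nodes at depth less than $N$, and use induction on $N$. If $N=0$, then $q\to\varepsilon$ is a rule and $p(\xi)=\vec 0$. Otherwise, apply the rule for the root transition of an accepting run, and use the induction hypothesis for $\xi^0$ and $\xi^1$. ∎

**Corollary 13.** *Given a finite alphabet $\Sigma$ and an ωMSO⋈BAPA sentence, one can decide whether the sentence has a model in $T^\omega_\Sigma$.*

*Proof.* By Theorem 10, it suffices to treat a split sentence $\exists\bar X.\,\theta\wedge\beta$. In $\theta$, replace the predicates $\mathtt P_\sigma$ by fresh set variables, require that each node lie in exactly one of them, and quantify them existentially. Call the result $\theta'(\bar X)$.

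The split sentence has a model in $T^\omega_\Sigma$ iff some vector in $\mathrm{Spec}(\theta')$ satisfies $\beta$. By Proposition 12, we can write this condition as an arithmetic sentence, and by Fact 1 we can decide it. ∎

## 6 Extension to Tree-Interpretable Classes

For split sentences, the classical backwards translation along an interpretation [1] applies to the CMSO part and leaves the arithmetic part untouched.

**Definition 14 (MSO-Interpretation).** Let $\mathbb S$ and $\mathbb S'$ be signatures. An *MSO-interpretation* $\mathcal I$ consists of MSO formulae over $\mathbb S'$: a formula $\varphi_{\rm Dom}(x)$, a formula $\varphi_{\mathtt a}(x)$ for each constant of $\mathbb S$, and a formula $\varphi_{\mathtt Q}(x_1,\dots,x_l)$ for each $l$-ary predicate of $\mathbb S$.

For an $\mathbb S'$-structure $\mathfrak A$, let $B$ be the set defined by $\varphi_{\rm Dom}$. The $\mathbb S$-structure $\mathcal I(\mathfrak A)$ is defined if $B\ne\emptyset$ and each $\varphi_{\mathtt a}$ holds for exactly one element of $B$. It has domain $B$, interprets $\mathtt a$ by that element, and interprets $\mathtt Q$ by the tuples over $B$ that satisfy $\varphi_{\mathtt Q}$ in $\mathfrak A$. The classes of the form $\mathcal I(T^\omega_\Sigma)$ are called *tree-interpretable*.

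**Theorem 15.** *If ωMSO⋈BAPA has a decidable satisfiability problem over a class $\mathscr S$, then it also has one over $\mathcal I(\mathscr S)$, for every MSO-interpretation $\mathcal I$. Consequently, its satisfiability problem is decidable over every tree-interpretable class.*

*Proof.* By Theorem 10, it suffices to treat a split sentence $\exists\bar X.\,\theta\wedge\beta$ over $\mathbb S$. Take a fresh set variable $D$ and fresh individual variables $\bar x=(x_{\mathtt a})$, one for each constant of $\mathbb S$. Let the MSO formula $\delta(D,\bar x)$ say that $D$ is nonempty, that $D$ is the set defined by $\varphi_{\rm Dom}$, and that each $x_{\mathtt a}$ is the unique element of $D$ satisfying $\varphi_{\mathtt a}$.

Obtain $\theta^\circ$ from $\theta$ by first restricting all quantifiers to elements and subsets of $D$, then replacing each constant $\mathtt a$ by $x_{\mathtt a}$, and finally replacing each atom $\mathtt Q(\bar\iota)$ by $\varphi_{\mathtt Q}(\bar\iota)$. Put

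$$
\theta^{\mathcal I}(\bar X):=\exists D\,\exists\bar x.\ \delta\wedge\bigwedge_i X_i\subseteq D\wedge\theta^\circ .
$$

The formula $\delta$ can be satisfied in $\mathfrak A$ exactly when $\mathcal I(\mathfrak A)$ is defined, and it then determines $D$ and $\bar x$. With these values, and for arguments within $D$, the formula $\theta^\circ$ holds in $\mathfrak A$ iff $\theta$ holds in $\mathcal I(\mathfrak A)$. This follows by induction on subformulae. Predicate atoms are covered by Definition 14, and the restricted quantifiers range over the elements and subsets of the domain of $\mathcal I(\mathfrak A)$. The other atoms keep their meaning because a subset of $D$ has the same elements, and thus the same size, in both structures.

For the same reason, $\beta$ keeps its meaning. So $\exists\bar X.\,\theta\wedge\beta$ has a model in $\mathcal I(\mathscr S)$ iff the split sentence $\exists\bar X.\,\theta^{\mathcal I}\wedge\beta$ has a model in $\mathscr S$. The latter is decidable by assumption. The final assertion follows from Corollary 13. ∎

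The classes of finite or countable structures of bounded treewidth, cliquewidth, or partitionwidth are covered through their known interpretations in trees; see the references in [4, Section 7].

## 7 Conclusion

We have reproved the decidability theorem of Herrmann, Peth, and Rudolph for the full logic and for all tree-interpretable classes. Two facts account for it. Delicate variables see a structure only through a histogram (Lemma 9). On the infinite binary tree, the histograms compatible with a CMSO formula are definable in Presburger arithmetic with infinity (Proposition 12).

Of the three classical theorems we used, the decidability results of Rabin and Presburger are special cases of Corollary 13, and a form of Parikh's theorem also underlies the emptiness test in [4]. The logical characterization of Parikh-Muller tree automata and the complexity of their emptiness problem are separate results of [4], which we neither use nor reprove. Our procedure is non-elementary, as is unavoidable already for MSO.
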